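\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the finite differential criterion\\
for systems of linear inequalities on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix of semialgebraic functions on $\R$. Jiang and Luli proved that, for
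$m\le2$, finitely many linear differential sign conditions on a smooth vector $f$ decide
whether $AF\le f$ has a $C^m$ solution, and that no such test exists in general for
$m\ge3$. We give a short proof of both statements. A single $C^2$ selection result serves
at regular and exceptional points alike. At an exceptional point, a nearest-point formula
provides an approximate solution, and a gap among the vanishing orders of its slacks allows
us to make it exact. No linear-programming duality, error bound or weighted interpolation
theorem is needed.
\end{abstract}

\section{Introduction}

Fix integers $m\ge0$ and $M,N\ge1$, and an $N\times M$ matrix $A$ of semialgebraic
functions on $\R$. The problem is to describe those $f\in C^\infty(\R,\R^N)$ for which
\begin{equation}\label{eq:system}
A(x)F(x)\le f(x)\qquad(x\in\R)
\end{equation}
has a solution $F\in C^m(\R,\R^M)$. Vectors are compared componentwise, and for
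$g:\R\to\R^N$ we put
\[
K_g(x)=\{v\in\R^M:A(x)v\le g(x)\}.
\]

For equations $AF=f$ on $\R^n$, Fefferman and Luli \cite{FL1,FL2} showed that the solvable
data are the solutions of a finite system of linear differential equations with
semialgebraic coefficients; see \cite{BC,BCM} for related work. Luli and O'Neill \cite{LO}
disproved the analogue for inequalities when $n\ge2$. The case of the line was settled by
Jiang and Luli \cite[Theorem 1.2]{JL}, who also treated Nash data, for all $m$, in
\cite{JLNash}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Jiang--Luli]\label{thm:main}
Let $m\in\{0,1,2\}$. There are an integer $\bar m\ge m$, a finite partition $\mathcal C$ of
$\R$ into points and open intervals, and, for each $C\in\mathcal C$, finitely many
expressions
\[
L_{C,\nu}f(x)=\sum_{i=1}^N\sum_{j=0}^{\bar m}a_{C,\nu ij}(x)f_i^{(j)}(x)
\]
with semialgebraic coefficients, together with a finite Boolean formula $\mathcal S_C$ in
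the conditions $L_{C,\nu}f>0$, $L_{C,\nu}f=0$, $L_{C,\nu}f<0$. These objects depend only on
$A$ and $m$, and for every $f\in C^\infty(\R,\R^N)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{eq:system} has a solution $F\in C^m(\R,\R^M)$.
\item[(ii)] For each $C\in\mathcal C$, the formula $\mathcal S_C$ holds at every point of $C$.
\end{enumerate}
If instead $m\ge3$ and $A=(-1,1,-1,1)^T$, then (i) is not equivalent to any family of
conditions each of which involves only the Taylor series of $f$ at one point.
\end{theorem}

For instance, $-f_2\le x^2F\le f_1$ is solvable exactly when $f_1+f_2\ge0$ on $\R$ and, for
each $i$, either $f_i(0)>0$ or $f_i(0)=f_i'(0)=0$. So derivatives and disjunctions both
occur, even for $m=0$.

The main difficulty lies at finitely many exceptional points, where one must decide which
polynomials $P$ are jets of solutions. The proof in \cite[Section 4]{JL} computes the
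distance from $P(x)$ to $K_f(x)$ by Farkas duality and an analysis of extreme points. It
then uses an error bound, a power gain, semialgebraic choice for a relaxed Taylor system, a
weighted version of the Nagel--Rudin interpolation theorem \cite{NR}, and a second
Fourier--Motzkin induction with box constraints. The paper \cite{JLNash} takes a similar
route. We replace these steps by three observations.
\begin{enumerate}
\item If $f$ is divisible in $C^2$ by a polynomial determined by $A$, then pointwise
solvability implies $C^2$ solvability on the whole line. This needs only the unweighted
interpolation theorem, and only for $C^2$.
\item The point of $K_f(x)$ nearest to $P(x)$ is given by one of finitely many formulas,
linear in $P$ and $f$. If $P$ is the jet of a solution, any formula that is valid along a
sequence tending to the exceptional point defines an approximate solution $Q$.
\item The $N$ slacks $(f-AQ)_i$ have at most $N$ vanishing orders, so these orders miss one
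of $N+1$ prescribed intervals. The rows above this gap are solved by the first observation.
The rows below it have so much slack that the correction cannot violate them.
\end{enumerate}

Several ingredients are borrowed. From \cite{JL} we keep the outer frame: elimination
combined with scalar insertion, the reading of sign conditions from Puiseux expansions, the
idea of discarding rows with large slack, and patching by convexity. The insertion theorem,
its formula, and the counterexample for $m\ge3$ are due to Nagel and Rudin \cite{NR}, and
the use of that example against jet criteria is from \cite{JL}. We prove all of these in
full. The nearest-point formula is the familiar active-set description from quadratic
programming. For equations, formal solutions of a fixed finite order play a role in
\cite{BCM}.

We quote two classical facts about semialgebraic functions; see \cite{BPR,BCR}. First, a
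function defined by a first-order formula from semialgebraic data is semialgebraic
(Tarski--Seidenberg). Second, a semialgebraic $\phi:\R\to\R$ is real analytic off a finite
set, and on each side of each point $y$ it has a Puiseux representation
\begin{equation}\label{eq:puiseux}
\phi(y\pm t)=t^{-k}\psi(t^{1/q})\qquad(t>0\text{ small}),
\end{equation}
with integers $k\ge0$, $q\ge1$ and $\psi$ analytic near $0$.

Section~\ref{sec:2} contains the selection result and the nearest-point formula, and
Section~\ref{sec:3} records what we need about expansions. Exceptional points are handled
in Section~\ref{sec:4}. The two halves of Theorem~\ref{thm:main} follow in
Sections~\ref{sec:5} and~\ref{sec:6}.

\section{\texorpdfstring{$C^2$}{C2} selection and regular intervals}\label{sec:2}

\subsection{Scalar insertion}

The two lemmas of this subsection amount to the $C^2$ theorem of \cite{NR}. The estimate on
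first derivatives below is a local form of Glaeser's inequality \cite{D,G}.

\begin{lemma}[Quotients]\label{lem:quotient}
Let $a,b,w\in C^2(\R)$ satisfy $0\le a\le w$ and $0\le b\le w$. Put $u=ab/w$ on
$\Omega=\{w>0\}$ and $u=0$ elsewhere. Then $u\in C^2(\R)$.
\end{lemma}

\begin{proof}
On $\Omega$, with $\alpha=a/w$ and $\beta=b/w$ in $[0,1]$, we have
\begin{equation}\label{eq:derivatives}
\begin{aligned}
u'&=\beta a'+\alpha b'-\alpha\beta w',\\
u''&=\beta a''+\alpha b''-\alpha\beta w''+2(a'-\alpha w')(b'-\beta w')/w.
\end{aligned}
\end{equation}
At a zero $z$ of $w$, the functions $a,b,w$ and their first derivatives vanish, and
$a''(z),b''(z)\in[0,w''(z)]$.

Suppose $w''(z)>0$. Then $z$ is an isolated zero and $w$ is comparable to $(x-z)^2$ near it.
As $x\to z$ we have $\alpha\to a''(z)/w''(z)$, so $a'-\alpha w'=o(|x-z|)$, and likewise for
$b$ and $\beta$. Hence $u$ and $u'$ tend to $0$, and $u''$ has a finite limit. Thus $u$ is
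$C^2$ off the closed set $Z=\{w=w''=0\}$.

Now fix $z\in Z$, and let $\eta(x)$ be the maximum of $|a''|,|b''|,|w''|$ on the closed
interval with center $z$ and radius $2|x-z|$. The function $\eta$ is continuous, vanishes at
$z$, and is positive on $\Omega$. Let $x\in\Omega$ and $\phi\in\{a,b,w\}$. Since
$|\phi'(x)|\le\eta(x)|x-z|$, the point $x-\phi'(x)/\eta(x)$ lies in that interval, and
Taylor's formula gives
\[
0\le\phi\Bigl(x-\frac{\phi'(x)}{\eta(x)}\Bigr)\le\phi(x)-\frac{\phi'(x)^2}{2\eta(x)}.
\]
So $\phi'^2\le2\eta w$ on $\Omega$, and \eqref{eq:derivatives} yields
\begin{equation}\label{eq:flat}
|u'(x)|\le3\eta(x)|x-z|,\qquad|u''(x)|\le19\eta(x)
\end{equation}
on $\Omega$, hence by continuity on $\R\setminus Z$. Because $0\le u\le w$, the derivative
$u'$ exists and vanishes on $Z$. The first bound in \eqref{eq:flat} therefore holds for all
$x$, which gives $u''(z)=0$. This is true for every $z\in Z$, so the second bound also holds
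for all $x$, and $u''$ is continuous at $z$.
\end{proof}

\begin{lemma}[Insertion]\label{lem:insertion}
Let $p,q\ge0$, and let $L_1,\dots,L_p,U_1,\dots,U_q\in C^2(\R)$ satisfy $L_i\le U_j$ for all
$i,j$. Then some $h\in C^2(\R)$ lies above every $L_i$ and below every $U_j$.
\end{lemma}

\begin{proof}
If $q=0$, take $h=\sum(1+L_i^2)$; if $q=1$, take $h=U_1$. The cases $p\le1$ are symmetric.
If $p=q=2$, apply Lemma~\ref{lem:quotient} to $a=U_1-L_1$, $b=U_2-L_1$ and
$w=U_1+U_2-L_1-L_2$, and put $h=L_1+u$. Where $w=0$, all four bounds equal $h$. Elsewhere
\[
h-L_i=\frac{(U_1-L_i)(U_2-L_i)}{w}\ge0,\qquad U_j-h=\frac{(U_j-L_1)(U_j-L_2)}{w}\ge0.
\]
The remaining cases follow by induction on $p+q$. If, say, $q\ge3$, replace $U_1,U_2$ by a
single function that lies below both and above every $L_i$.
\end{proof}

\subsection{Selection for divisible data}

Given finitely many semialgebraic functions $\phi$ on $\R$, there is a nonzero polynomial
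$\delta\ge0$ such that every $\delta\phi$ belongs to $C^2(\R)$. Indeed, take
$\delta=\prod(x-y)^{2n}$, where $y$ runs over the points at which some $\phi$ is not
analytic. For large $n$, \eqref{eq:puiseux} shows that $\delta\phi$ and its first two
derivatives tend to $0$ at each such point.

\begin{proposition}[$C^2$ selection]\label{prop:selection}
For each semialgebraic matrix $A$ on $\R$ there is a nonzero polynomial $\Delta\ge0$ with
the following property. If $b\in C^2(\R,\R^N)$ and $K_{\Delta b}(x)\ne\varnothing$ for all
$x$, then $AF\le\Delta b$ has a solution $F\in C^2(\R,\R^M)$.
\end{proposition}

\begin{proof}
We use induction on $M$, for all $N$ at once, starting with $\Delta=1$ for $M=0$. Let
$M\ge1$. Write the rows of a system with right-hand side $g$ as
\[
B_i\cdot v+a_is\le g_i,\qquad v\in\R^{M-1},\ s\in\R,
\]
and let $B$ be the matrix with rows $B_i$. If $a_i\neq0$, then $(g_i-B_i\cdot v)/a_i$ is an
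upper or a lower bound for $s$, according as $a_i>0$ or $a_i<0$. Define a semialgebraic
$N^2\times N$ matrix $T$ pointwise: its row $(i,j)$ is $e_i/a_i-e_j/a_j$ if $a_i>0>a_j$, is
$e_i$ if $i=j$ and $a_i=0$, and is zero otherwise. Then
\begin{equation}\label{eq:FM}
TBv\le Tg
\end{equation}
says that the rows with $a_i=0$ hold and that no lower bound exceeds an upper bound.
Equivalently, $v$ extends to a solution $(v,s)$. This is Fourier--Motzkin elimination.

Let $\Delta_0$ be the polynomial given by induction for $TB$. Partition $\R$ into finitely
many semialgebraic sets $S$ on which each $a_i$ has constant sign ($+$, $-$ or $0$). Choose
a nonzero polynomial $\delta\ge0$ such that
\[
\delta T,\qquad\delta\one_S,\qquad\delta\one_S/a_i,\qquad\delta\one_SB_i/a_i
\]
are all $C^2$. The last two are considered only when $a_i\ne0$ on $S$, and are zero off $S$.
We claim that $\Delta=\delta^3\Delta_0$ works.

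Let $g=\Delta b$ be as in the statement. The system $TBG\le\Delta_0\,(\delta Tb)$ is
solvable at each point: its right-hand side is $\delta^{-2}Tg$ where $\delta>0$, and is zero
where $\delta=0$. By induction it has a solution $G\in C^2(\R,\R^{M-1})$. Then
$v=\delta^2G$ satisfies \eqref{eq:FM} everywhere. On $S$, the resulting bounds for $s$ are
\[
\frac{g_i-B_i\cdot v}{a_i}=\delta h_{S,i},\qquad\text{where}\quad
h_{S,i}=\frac{\delta\one_S}{a_i}\,\bigl(\delta\Delta_0b_i-B_i\cdot G\bigr)\in C^2(\R).
\]
If $a_j<0<a_i$ on $S$, then $h_{S,j}\le h_{S,i}$ on all of $\R$: this follows from
\eqref{eq:FM} on $S\cap\{\delta>0\}$, and both functions vanish elsewhere.
Lemma~\ref{lem:insertion} gives $h_S\in C^2(\R)$ between these two families. With
$s=\sum_S\delta\one_Sh_S$, the function $F=(v,s)$ is a $C^2$ solution.
\end{proof}

\begin{definition}
Fix a polynomial $\Delta$ for $A$ as in Proposition~\ref{prop:selection}, and let $\Sigma$
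be its finite set of real zeros. Following the terminology of \cite{JL}, we call the points
of $\Sigma$ \emph{exceptional} and the components of $\R\setminus\Sigma$ \emph{regular
intervals}.
\end{definition}

\subsection{Nearest points}

For $I\subset\{1,\dots,N\}$, let $A_I$ be $A$ with the rows outside $I$ replaced by zero,
and let $R_I(x)$ be the Moore--Penrose inverse of $A_I(x)$. Thus $R_I(x)g$ is the solution
of least Euclidean norm of the equations $(A(x)v)_i=g_i$, $i\in I$, whenever they have a
solution. The matrix $R_I$ is semialgebraic by the Tarski--Seidenberg theorem.

\begin{lemma}[Nearest-point formula]\label{lem:nearest}
If $K_g(x)\ne\varnothing$, its point of least Euclidean norm is $R_I(x)g(x)$ for some $I$.
In particular, $K_f(x)\ne\varnothing$ if and only if
\begin{equation}\label{eq:feasible}
f(x)-A(x)R_I(x)f(x)\ge0\quad\text{for some }I.
\end{equation}
\end{lemma}

\begin{proof}
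Let $v$ be that point and let $I$ be the set of rows in which equality holds at $v$. The
other inequalities are strict, so $v$ is a local minimum of the norm on the affine space
defined by the equations in $I$. By convexity it is the global minimum there.
\end{proof}

\section{One-sided expansions}\label{sec:3}

Let $\mathcal R$ be the ring of germs, as $t\downarrow0$, of functions
$u(t)=t^{-k}\psi(t^{1/q})$ with integers $k\ge0$, $q\ge1$ and $\psi\in C^\infty(\R)$. It
contains the germs of smooth functions and, by \eqref{eq:puiseux}, those of semialgebraic
functions. The Taylor series of $\psi$ gives an asymptotic expansion
\[
u\sim\sum_{\gamma\in q^{-1}\mathbb Z,\ \gamma\ge-k}u_\gamma t^\gamma,
\]
which respects sums and products. Let $\ord u$ be the least $\gamma$ with $u_\gamma\ne0$, or
$\infty$ if there is none. We say that $u$ is \emph{nonnegative to order $r$} if either
$\ord u\ge r$ or the first nonzero coefficient of $u$ is positive.

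\begin{lemma}[Order]\label{lem:order}
Let $u\in\mathcal R$.
\begin{enumerate}
\item[(a)] If $\gamma=\ord u$ is finite, then $u(t)=(u_\gamma+o(1))\,t^\gamma$.
\item[(b)] If $\ord u>n$ for an integer $n\ge0$, then $u,u',\dots,u^{(n)}$ tend to $0$ as
$t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\gamma\in q^{-1}\mathbb Z$ with $\gamma\le\ord u$, Taylor's formula gives
$u=t^\gamma\psi_1(t^{1/q})$ with $\psi_1$ smooth and $\psi_1(0)=u_\gamma$. This proves (a).
Differentiation preserves this form and lowers $\gamma$ by one, which proves (b).
\end{proof}

By a \emph{linear test} on finitely many real variables we mean a finite Boolean combination
of conditions $\ell>0$, $\ell=0$, $\ell<0$, where the $\ell$ are fixed linear forms.

\begin{lemma}[Finite-jet tests]\label{lem:jets}
Fix integers $0\le m<r$ and semialgebraic germs $a_1,\dots,a_p$, $b_1,\dots,b_N$. For
$z\in\R^p$ and $f\in C^\infty(\R,\R^N)$, put $u=\sum a_jz_j+\sum b_if_i$. Then each of the
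conditions ``$\ord u>m$'' and ``$u$ is nonnegative to order $r$'' is a linear test on $z$
and a fixed finite jet of $f$ at $0$.
\end{lemma}

\begin{proof}
Choose $k$ and $q$ that serve for all the given germs. Both conditions depend only on the
signs of the finitely many coefficients $u_\gamma$ with $\gamma\in q^{-1}\mathbb Z$ and
$-k\le\gamma<r$. Multiplying out the expansions shows that each of these is a fixed linear
form in $z$ and the $f_i^{(j)}(0)$ with $j<r+k$.
\end{proof}

\section{Compatibility at an exceptional point}\label{sec:4}

Fix $m\in\{0,1,2\}$ and $y\in\Sigma$, and translate so that $y=0$. We work to the right of
$0$. The left-hand notions and statements are obtained by the reflection $x\mapsto-x$.

For each $J\subset\{1,\dots,N\}$, let $\Delta_J$ be a polynomial given by
Proposition~\ref{prop:selection} for the matrix $A_J$. Choose an integer $d\ge0$ such that
$A(t)=O(t^{-d})$ as $t\downarrow0$ and $\ord\Delta_J\le d$ for all $J$. Put
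\[
r=3+N(2d+3).
\]
This number depends only on $A$ and the point.

\begin{definition}\label{def:admissible}
An $\R^M$-valued polynomial $P$ of degree at most $m$ is \emph{right-admissible} for $f$ if,
for some $I\subset\{1,\dots,N\}$, the germs
\[
Q=P+R_I(f-AP),\qquad\rho=f-AQ,
\]
whose components lie in $\mathcal R$, satisfy:
\begin{enumerate}
\item[(A1)] every component of $Q-P$ has order greater than $m$;
\item[(A2)] every component of $\rho$ is nonnegative to order $r$.
\end{enumerate}
\end{definition}

\begin{theorem}[Endpoint criterion]\label{thm:endpoint}
Assume that $K_f(t)\ne\varnothing$ for all small $t>0$, and let $P$ be an $\R^M$-valued
polynomial of degree at most $m$. The following are equivalent.
\begin{enumerate}
\item[(i)] On some interval $(0,\eps)$, the system $AF\le f$ has a $C^m$ solution such that
$(F-P)^{(j)}(t)\to0$ as $t\downarrow0$, for $0\le j\le m$.
\item[(ii)] $P$ is right-admissible.
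\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The set $K_{f-AP}(t)$ contains $F(t)-P(t)=o(t^m)$, so its point of least norm is
also $o(t^m)$. By Lemma~\ref{lem:nearest}, that point is $R_I(f-AP)(t)$ for some $I$
depending on $t$. One set $I$ occurs along a sequence $t_n\downarrow0$. For this $I$,
\[
Q(t_n)-P(t_n)=o(t_n^m)\qquad\text{and}\qquad\rho(t_n)\ge0.
\]
Lemma~\ref{lem:order}(a) now gives (A1) and (A2).

Assume (ii), and take $Q$ and $\rho$ as in Definition~\ref{def:admissible}. The $N+1$
intervals
\[
[\kappa-d,\ \kappa+d+3),\qquad\kappa=3+n(2d+3),\quad n=0,\dots,N,
\]
are disjoint, so one of them contains none of the $N$ orders $\ord\rho_i$. Fix the
corresponding $\kappa$, noting that $3\le\kappa\le r$, and put
\[
J=\{i:\ord\rho_i\ge\kappa+d+3\}.
\]

We first solve the rows in $J$. Choose $\eps>0$ so that, on $(0,\eps)$, the function $\rho$
is smooth, $\Delta_J>0$ and $K_f\ne\varnothing$. Let $\chi\ge0$ be smooth, supported in
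$(-\eps,\eps)$ and equal to $1$ near $0$. Define
\[
b_i(t)=\frac{\chi(t)\rho_i(t)}{t^\kappa\Delta_J(t)}\qquad(i\in J,\ 0<t<\eps),
\]
and $b_i(t)=0$ in all other cases. Each $b_i$ has order at least $3$, so
$b\in C^2(\R,\R^N)$ by Lemma~\ref{lem:order}(b). The system $A_JG\le\Delta_Jb$ is solvable
at every point. For $0<t<\eps$ it is solved by $\chi(t)t^{-\kappa}(v-Q(t))$ with any
$v\in K_f(t)$, and for other $t$ it is solved by $0$. Proposition~\ref{prop:selection}
therefore provides a solution $G\in C^2(\R,\R^M)$. With $E=t^\kappa G$ we obtain
\[
(AE)_i\le\rho_i\qquad(i\in J,\ t>0\text{ small}).
\]

The other rows hold automatically. If $i\notin J$, the choice of $\kappa$ gives
$\ord\rho_i<\kappa-d\le r$. By (A2), the leading coefficient of $\rho_i$ is positive. Since
$AE=O(t^{\kappa-d})$, Lemma~\ref{lem:order}(a) gives $(AE)_i\le\rho_i$ for small $t>0$.

Hence $F=Q+E$ satisfies $AF\le AQ+\rho=f$ for small $t>0$. The derivatives of $Q-P$ of
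orders $0,\dots,m$ tend to $0$ by (A1) and Lemma~\ref{lem:order}(b). So do those of $E$,
because $\kappa\ge3$ and $m\le2$. This proves (i).
\end{proof}

\begin{corollary}[The condition at an exceptional point]\label{cor:test}
For $y\in\Sigma$, the following condition is a linear test on a fixed finite jet of $f$ at
$y$:
\begin{equation}\label{eq:compatible}
\text{some $P$ with $P(y)\in K_f(y)$ is both left- and right-admissible at $y$.}
\end{equation}
\end{corollary}

\begin{proof}
There are finitely many choices of $I$ on each side. For each choice, Lemma~\ref{lem:jets}
applies to the components of $Q-P$ and $\rho$, with $z$ the vector of coefficients of $P$.
So the requirement on $P$ is a linear test on $z$ and a finite jet of $f$.

It remains to eliminate the coordinates of $z$, one at a time. Write the test as a
disjunction of systems of linear equations and strict inequalities. In each system, if the
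coordinate occurs in an equation, solve for it and substitute. Otherwise replace the
inequalities in which it occurs by the requirement that each lower bound be less than each
upper bound. The result is again a linear test.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for \texorpdfstring{$m\le2$}{m<=2}}\label{sec:5}

Let $\mathcal C$ consist of the regular intervals and the exceptional points. On a regular
interval, take for $\mathcal S_C$ the condition \eqref{eq:feasible}, which is a Boolean
formula in the signs of expressions of order zero with semialgebraic coefficients. At an
exceptional point, take the linear test of Corollary~\ref{cor:test}. Let $\bar m\ge m$ bound
the orders of the jets involved. All these choices depend only on $A$ and $m$.

\subsection{Necessity}

Let $F$ be a $C^m$ solution. Then every $K_f(x)$ is nonempty, so \eqref{eq:feasible} holds.
At $y\in\Sigma$, the Taylor polynomial $P$ of $F$ of order $m$ satisfies $P(y)\in K_f(y)$,
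and it is admissible on both sides by Theorem~\ref{thm:endpoint}. Thus
\eqref{eq:compatible} holds.

\subsection{Sufficiency}

Assume that all the formulas hold. Then $K_f(x)\ne\varnothing$ for $x\notin\Sigma$, and we
claim that there is a $C^m$ solution near every point.

If $x_0\notin\Sigma$, take a smooth $\chi\ge0$ that equals $1$ near $x_0$ and has compact
support disjoint from $\Sigma$. Proposition~\ref{prop:selection}, applied to
$b=\chi f/\Delta$, gives a $C^2$ solution of $AF\le\chi f$. It solves \eqref{eq:system} near
$x_0$.

If $y\in\Sigma$, take $P$ as in \eqref{eq:compatible}. Define $F$ on each side of $y$ by
Theorem~\ref{thm:endpoint}, and put $F(y)=P(y)$. The derivatives of $F-P$ of orders
$0,\dots,m$ tend to $0$ from both sides, so $F$ is a $C^m$ solution near $y$.

Finally, combine these local solutions by a locally finite smooth partition of unity. Since
each $K_f(x)$ is convex, the result is a $C^m$ solution on $\R$. \qed

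\section{Failure for \texorpdfstring{$m\ge3$}{m>=3}}\label{sec:6}

In this section $A=(-1,1,-1,1)^T$. The construction is that of Nagel and Rudin \cite{NR},
with explicit parameters.

\begin{example}\label{ex:model}
For $\eps>0$, let $p_\eps(t)=\bigl(0,\ 2t^2,\ 2\eps^2-(t+\eps)^2,\ (t+\eps)^2\bigr)$. The
system $Au\le p_\eps$ reads
\[
\max\{0,\ (t+\eps)^2-2\eps^2\}\le u(t)\le\min\{2t^2,\ (t+\eps)^2\}.
\]
Each lower bound is at most each upper bound, since $2t^2+2\eps^2-(t+\eps)^2=(t-\eps)^2$.
The formula in the proof of Lemma~\ref{lem:insertion} gives the smooth solution
\[
u_\eps(t)=\frac{t^2(t+\eps)^2}{t^2+\eps^2}.
\]
On the other hand, every $C^3$ solution on $[-\eps,\eps]$ has $u(-\eps)=0$, $u'(0)=0$ and
$u(\eps)=2\eps^2$. By Taylor's formula,
\begin{equation}\label{eq:third}
2\eps^2=u(\eps)-u(-\eps)-2\eps u'(0)\le\frac{\eps^3}{3}\max_{[-\eps,\eps]}|u'''|,
\qquad\text{so}\qquad\max_{[-\eps,\eps]}|u'''|\ge\frac6\eps.
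\end{equation}
\end{example}

\begin{theorem}\label{thm:sharp}
There is $f\in C^\infty(\R,\R^4)$ such that $AF\le f$ has no $C^3$ solution, although at
each point $f$ has the same Taylor series as some smooth datum for which the system has a
$C^\infty$ solution on $\R$.
\end{theorem}

\begin{proof}
Let $\psi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $k\ge1$,
put
\[
x_k=2^{-k},\qquad c_k=2^{-k^2},\qquad\eps_k=2^{-k-3}c_k,\qquad
\psi_k(x)=\psi\bigl(2^{k+3}(x-x_k)\bigr),
\]
and let $f^{[k]}(x)=c_k\psi_k(x)\,p_{\eps_k}(x-x_k)$. The datum $f^{[k]}$ has the smooth
solution $c_k\psi_k(x)\,u_{\eps_k}(x-x_k)$. It is supported in $[3x_k/4,5x_k/4]$, and these
intervals are pairwise disjoint. For fixed $j$, its $j$-th derivative is $O(2^{jk-k^2})$
uniformly in $x$. Hence $f=\sum_kf^{[k]}$ is smooth, and its Taylor series at $0$ is that of
the zero datum. Near any other point, $f$ coincides with a single $f^{[k]}$ or with $0$.
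This proves the assertion about Taylor series.

If $F$ were a $C^3$ solution for $f$, then $F(x_k+t)/c_k$ would solve the system of
Example~\ref{ex:model} on $[-\eps_k,\eps_k]$. By \eqref{eq:third}, $|F'''|$ would reach
$6c_k/\eps_k=6\cdot2^{k+3}$ somewhere in $[0,1]$, for every $k$. This is impossible.
\end{proof}

Now let $m\ge3$. Any condition on the Taylor series at one point that is necessary for $C^m$
solvability is satisfied by the datum $f$ of Theorem~\ref{thm:sharp}. Since $f$ admits no
$C^m$ solution, no family of such conditions is sufficient. This completes the proof of
Theorem~\ref{thm:main}.

\end{document}
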